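\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\kk}{\lie{k}}
\newcommand{\tg}{\widetilde{\lie{g}}}
\newcommand{\aff}{\lie{aff}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
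\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Pseudo-K\"ahler solitons and the structure of Sasaki-Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe left-invariant Sasaki-Einstein metrics of any signature on solvable Lie groups, with no assumption on the center, on the nilradical or on the existence of a standard decomposition.

Up to equivalence, and after complexifying if necessary, every solvable Sasaki-Einstein Lie algebra of dimension $2n+3$ is an explicit extension of a semi-algebraic pseudo-K\"ahler Ricci soliton of dimension $2n$. The $\lie z$-standard Lie algebras of Conti, Rossi and Segnan Dalmasso correspond to the nilpotent solitons.

We deduce that there are exactly $1$, $4$ and $11$ equivalence classes in dimensions $3$, $5$ and $7$, all transversally locally symmetric. In dimension $9$, the Lie algebras with a nilpotent ideal of codimension one form exactly $8$ classes, four of which are not transversally locally symmetric.
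\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: 53C25; 53C30, 53C50, 53C55, 22E25}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

A Riemannian Einstein solvmanifold of negative scalar curvature is built from a smaller object: its nilradical is a Ricci soliton, and the solvmanifold is a semidirect extension of it (\cite{Heber,Lauret01,Lauret10}). Indefinite metrics have no comparable structure theory. The nilradical can be degenerate (\cite{CR}). Even when the Lie algebra is standard, i.e.\ an orthogonal semidirect product of a nilpotent ideal and an abelian subalgebra, the metric need not come from a nilsoliton (\cite{CRS3}).

For Sasaki-Einstein metrics, Conti, Rossi and Segnan Dalmasso obtained a structure theorem under an additional hypothesis. They call a Sasaki Lie algebra \emph{$\lie z$-standard} if it is an orthogonal semidirect product $\lie n\rtimes\Span{e_0}$, with $\lie n$ nilpotent and $\phi(e_0)$ central in $\lie n$ (\cite{CRS1}). By \cite[Theorem~4.1]{CRS2}, the Einstein ones are the extensions of nilpotent pseudo-K\"ahler Lie algebras with nonzero $\lie{cu}(p,q)$-Nikolayevsky derivation. This condition means that some derivation $D$ commuting with $J$ has symmetric part $D^s=\id$. The same paper lists the $\lie z$-standard Sasaki-Einstein Lie algebras of dimension $\leq7$.

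The other results on indefinite metrics known to us also concern special classes. Pseudo-K\"ahler-Einstein Lie algebras are understood in dimension four (\cite{Ovando}) and, for nonzero scalar curvature, when the complex structure is abelian (\cite{BS}). Further examples appear in \cite{Rossi,CG}, and pseudo-Iwasawa solvmanifolds with a Killing spinor, which are never Sasaki, are classified in \cite{CRS4}. When the transverse metric is definite, one can use the theory of normal $j$-algebras (\cite{PS}; see \cite{ACN} for the Sasaki setting).

\smallskip
In this paper we remove the $\lie z$-standard hypothesis. There are two obstacles to reducing a general solvable Sasaki Lie algebra: the Reeb vector may not be central, and the ideal along which one wants to reduce may be lightlike. We show that the Einstein equation disposes of both. First, the Reeb vector lies outside the derived algebra, so it can be made central without changing the geometry (Proposition~\ref{prop:SK}). Second, in a pseudo-K\"ahler-Einstein Lie algebra with nonzero scalar curvature, a one-dimensional ideal is never lightlike (Lemma~\ref{lemma:nonnull}).

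The reduction need not be nilpotent or Ricci-flat. It satisfies the soliton equation
\[\Ric=(2n+4)(\id-D^s),\qquad [D,J]=0,\]
where $2n$ is its dimension and $D$ is a derivation. Our main result, Theorem~\ref{thm:main}, states that every solvable solution extends to a solvable Sasaki-Einstein Lie algebra of dimension $2n+3$. Moreover, up to equivalence, \emph{every} solvable Sasaki-Einstein Lie algebra is such an extension, or a real form of the extension of a complex solution. The extension of a real soliton depends only on the underlying pseudo-K\"ahler manifold. Nilpotent solitons give back the theorem of \cite{CRS2} under a weaker hypothesis: a nilpotent ideal of codimension one already forces the Lie algebra to be $\lie z$-standard up to equivalence (Corollary~\ref{cor:rankone}).

We then classify all solvable Sasaki-Einstein Lie algebras of dimension $\leq 7$ (Theorem~\ref{thm:seven}). In dimension $7$ there are eleven equivalence classes, of which only three contain a $\lie z$-standard Lie algebra. The transverse metric is always locally symmetric. This is an indefinite counterpart of \'E.~Cartan's theorem that homogeneous bounded domains in $\C^2$ and $\C^3$ are symmetric (\cite{Cartan}). In dimension $9$ we classify the Lie algebras with a nilpotent ideal of codimension one, and find that local symmetry fails already in this class (Theorem~\ref{thm:nine}). We do not classify the remaining Lie algebras of dimension $9$.

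Several of the tools have a history. For definite metrics, reduction along an ideal $\Span b$ and the study of the flow of $\ad Jb$ go back to the theory of $j$-algebras (\cite{PS}; see also \cite{DM}). K\"ahler reductions in arbitrary signature, mainly along central ideals, are studied in \cite{BBL}. The brackets of our extension are adapted from \cite[Proposition~5.1]{CRS1}. Einstein extensions of Riemannian homogeneous solitons appear in \cite{Lauret01,HPW}, and a link between K\"ahler reduction and the K\"ahler-Ricci flow was found in \cite{LT}.

\section{Preliminaries: from Sasaki to pseudo-K\"ahler Lie algebras}
This section fixes the notation and reduces our problem to one about pseudo-K\"ahler metrics.

Lie algebras are real unless otherwise stated. We write $G,K,\widetilde G$ for the simply connected groups with Lie algebras $\g,\kk,\tg$, and identify tensors on a Lie algebra with left-invariant tensors on the group; thus $d\alpha(x,y)=-\alpha([x,y])$ for a one-form $\alpha$. For an endomorphism $A$ and a two-form $\gamma$, we set
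\[\gamma_A(x,y)=\gamma(Ax,y)+\gamma(x,Ay),\quad\text{so that}\quad \tfrac{d}{dt}(\exp tA)^*\gamma=(\exp tA)^*\gamma_A.\]

A \emph{pseudo-K\"ahler} structure $(g,J,\omega)$ consists of a nondegenerate metric $g$ and an orthogonal $J$ with $J^2=-\id$, such that $\omega=g(\cdot,J\cdot)$ is closed and
\[N_J(x,y)=[Jx,Jy]-[x,y]-J[Jx,y]-J[x,Jy]=0.\]
The last condition says that $\ad Jx-J\ad x$ commutes with $J$ for all $x$. A \emph{Sasaki} structure $(\phi,\xi,\eta,g)$ is defined by
\begin{gather*}
g(\xi,\xi)=1,\quad \eta=\xi^\flat,\quad \phi^2=-\id+\eta\otimes\xi,\quad g(\phi\cdot,\phi\cdot)=g-\eta\otimes\eta,\\
d\eta=2g(\cdot,\phi\cdot),\qquad N_\phi+d\eta\otimes\xi=0.
\end{gather*}
The flow of $\xi$ preserves the structure, and its local leaf spaces are pseudo-K\"ahler, with $2\omega$ pulling back to $d\eta$. In dimension $2m+1$, the Sasaki metric is Einstein if and only if the leaf spaces satisfy $\ric=(2m+2)g$ (see \cite[Theorem~7.3.12]{BG} and \cite[Section~1]{CRS2}). We call the structure \emph{transversally locally symmetric} if the leaf spaces are locally symmetric.

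A \emph{local equivalence} is a local diffeomorphism that preserves the given structures. As in \cite{CRS2}, two Lie algebras are \emph{equivalent} if there is a bijective local equivalence between the simply connected groups. They are \emph{locally equivalent} if there is one between open subsets.

Let $\rho=\ric(\cdot,J\cdot)$ be the Ricci form of a pseudo-K\"ahler Lie algebra, and let
\[\psi(x)=\Tr(\ad Jx-J\ad x)\]
be its Koszul form. We will use the following classical formula.
\begin{lemma}[\cite{Koszul}]\label{lemma:koszul}
We have $2\rho=d\psi$. Moreover, $\psi\circ D=0$ for every derivation $D$ commuting with $J$.
\end{lemma}
\begin{proof}
Every pseudo-K\"ahler metric satisfies
\begin{equation}\label{eqn:rho}
2\rho(x,y)=-\Tr(JR(x,y)).
\end{equation}
Here $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, and each $\nabla_x$ is skew-symmetric and commutes with $J$. Hence $2\rho(x,y)=\Tr(J\nabla_{[x,y]})$. As $\nabla$ is torsion-free, $\ad Jx-J\ad x=\nabla_{Jx}-J\nabla_x$, so $\psi(x)=-\Tr(J\nabla_x)$. Finally, $\psi(Dx)=\Tr[D,\ad Jx-J\ad x]=0$.
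\end{proof}

Throughout, $\kappa$ is a positive constant. We call a pseudo-K\"ahler Lie algebra \emph{$\kappa$-Einstein} if $\rho=\kappa\omega$, that is,
\begin{equation}\label{eqn:exact}
2\kappa\,\omega(x,y)=-\psi([x,y]).
\end{equation}
In that case commuting elements are $\omega$-orthogonal, and the metric is determined by the bracket and $J$.

The pseudo-K\"ahler notions above, and Lemma~\ref{lemma:koszul}, are purely algebraic. They make sense for a complex Lie algebra with $g$ complex bilinear and $J$ complex linear; we then speak of a \emph{complex} pseudo-K\"ahler Lie algebra. Complexifications and real forms are understood to carry $g$ and $J$ along.

\begin{lemma}\label{lemma:reeb}
In a solvable Sasaki-Einstein Lie algebra $\tg$, the Reeb vector $\xi$ does not belong to $[\tg,\tg]$.
\end{lemma}
\begin{proof}
Let $\dim\tg=2m+1$. The Levi-Civita connections of the local leaf spaces pull back to a connection on the bundle $\ker\eta$. It is left-invariant, so it is given by endomorphisms $\Lambda_x$ of $\ker\eta\subset\tg$ that commute with $\phi$. Covariant and Lie derivative along $\xi$ both kill projectable sections, so $\Lambda_\xi=\ad\xi|_{\ker\eta}$. The curvature $[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}$ is the pullback of the curvature of the leaf spaces. Hence~\eqref{eqn:rho} gives
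\[\Tr(\phi\Lambda_{[x,y]})=(2m+2)\,d\eta(x,y)=-(2m+2)\,\eta([x,y]).\]
If $\xi$ were in $[\tg,\tg]$, we would obtain $\Tr(\phi\Lambda_\xi)=-(2m+2)$. However, $\ad\xi$ would be nilpotent by Lie's theorem. Since $\Lambda_\xi$ commutes with $\phi$, the product $\phi\Lambda_\xi$ would be nilpotent too, hence traceless.
\end{proof}

For a pseudo-K\"ahler Lie algebra $\kk$, let $S(\kk)=\kk\oplus\Span\xi$ be the central extension defined by $d\eta=2\omega$. It has a Sasaki structure with metric $g+\eta\otimes\eta$ and $\phi|_\kk=J$, whose leaf space is $K$.

\begin{proposition}\label{prop:SK}
Let $\tg$ be a solvable Sasaki-Einstein Lie algebra of dimension $2m+1$. Then $\tg=\kk\rtimes\Span\xi$, where the ideal $\kk$ has a $(2m+2)$-Einstein pseudo-K\"ahler structure such that $\tg$ is equivalent to $S(\kk)$. If $\xi$ is central, $\tg$ is isomorphic to $S(\kk)$.

The map $\kk\mapsto S(\kk)$ induces a bijection between the equivalence classes of solvable $(2m+2)$-Einstein Lie algebras of dimension $2m$ and those of solvable Sasaki-Einstein Lie algebras of dimension $2m+1$. The same holds for local equivalence.
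\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:reeb}, some hyperplane $\kk\supset[\tg,\tg]$ does not contain $\xi$. The map $(P,\tau)\mapsto P\exp\tau\xi$ identifies $K\times\R$ with $\widetilde G$, and $\partial_\tau$ with $\xi$. So the leaf space is $K$, and its pseudo-K\"ahler structure is left-invariant and $(2m+2)$-Einstein. We have $\eta=d\tau+\alpha$, where $\alpha$ is a one-form on $K$ with $d\alpha=2\omega$. The Sasaki structure is determined by $\alpha$ and the structure of $K$.

Consider a second manifold $K'\times\R$ of this type. Let $F\colon\Omega\to K'$ be a local equivalence, with $\Omega\subset K$ open and simply connected. Then $\alpha-F^*\alpha'=dv$ for some function $v$, and $(P,\tau)\mapsto(F(P),\tau+v(P))$ preserves the Sasaki structures. Conversely, Sasaki equivalences descend to the leaf spaces. Thus two solvable Sasaki-Einstein Lie algebras are (locally) equivalent if and only if their leaf spaces are. This applies in particular to $\tg$ and $S(\kk)$, and gives the bijection. If $\xi$ is central, the splitting $\tg=\ker\eta\oplus\Span\xi$ identifies $\tg$ with $S(\kk)$.
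\end{proof}

\section{Einstein extensions of pseudo-K\"ahler solitons}
In this section we introduce the solitons, construct their Einstein extensions and describe these as manifolds. Until Proposition~\ref{prop:geometry}, Lie algebras may be real or complex.

\begin{definition}
A pseudo-K\"ahler Lie algebra $\g$ is a \emph{soliton} (with constant $\kappa$) if it has a derivation $D$ such that
\begin{equation}\label{eqn:soliton}
\Ric=\kappa(\id-D^s),\qquad [D,J]=0.
\end{equation}
We call $D$ a \emph{soliton derivation}, and we set $\sigma=\omega-\frac1\kappa\rho$.
\end{definition}
These are semi-algebraic Ricci solitons in the terminology of \cite{Jablonski}. If $D$ commutes with $J$, then $\omega_D=2g(D^s\cdot,J\cdot)$. So the first equation in~\eqref{eqn:soliton} is equivalent to $\omega_D=2\sigma$.

\begin{lemma}\label{lemma:trace}
Let $D$ be a soliton derivation of $\g$, with $\dim\g=2n$. Then
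\begin{equation}\label{eqn:flow}
\rho_D=0,\qquad \sigma_D=2\sigma,\qquad (\exp tD)^*\omega=\tfrac1\kappa\rho+e^{2t}\sigma.
\end{equation}
Moreover, $\Tr D=2n-\frac1\kappa\Tr\Ric$ belongs to $\{0,2,\dots,2n\}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:koszul} gives $2\rho_D=d(\psi\circ D)=0$. Hence $\sigma_D=\omega_D=2\sigma$, and~\eqref{eqn:flow} follows. Taking top exterior powers, we see that $e^{t\Tr D}$ is a linear combination of $1,e^{2t},\dots,e^{2nt}$, so it equals one of them. The formula for $\Tr D$ is the trace of~\eqref{eqn:soliton}.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\g$ be a pseudo-K\"ahler Lie algebra and let $\nu\neq0$. Let $D$ be a derivation commuting with $J$ such that $(\omega_D)_D=2\omega_D$. On $\kk=\g\oplus\Span{b,e_0}$ set, for $x,y\in\g$,
\begin{equation}\label{eqn:extension}
\begin{gathered}
{}[x,y]_\kk=[x,y]-\tfrac1\nu\omega_D(x,y)b,\qquad [e_0,x]=Dx,\qquad [e_0,b]=2b,\qquad [b,x]=0,\\
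Jb=e_0,\qquad Je_0=-b,\qquad g_\kk=g-\nu(b^*\otimes b^*+e^0\otimes e^0),
\end{gathered}
\end{equation}
where $b^*,e^0$ are dual to $b,e_0$ and vanish on $\g$. Then $\kk$ is a pseudo-K\"ahler Lie algebra. It is $\kappa$-Einstein if and only if $D$ is a soliton derivation and $\kappa\nu=\Tr D+4$.
\end{proposition}
\begin{proof}
The form $\omega_D$ is closed, so it defines a central extension $\g\oplus\Span b$. The hypothesis on $\omega_D$ says that $\ad e_0$ is a derivation of this extension. Thus $\kk$ is a Lie algebra.

We have $N_J(x,y)=0$ because $\omega_D$ is $J$-invariant, and $N_J(b,x)=DJx-JDx=0$. The other components vanish by the identity $N_J(Ju,v)=-JN_J(u,v)$. Since $\omega_\kk(e_0,b)=-\nu$, we have $\omega_\kk(e_0,[x,y]_\kk)=\omega_D(x,y)$, which is the equation $d\omega_\kk(e_0,x,y)=0$. On $\g$, $d\omega_\kk$ restricts to $d\omega=0$. On triples $(b,x,y)$ and $(b,e_0,x)$, each term of $d\omega_\kk$ is zero.

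For $x\in\g$, the operator $\ad x$ maps $\Span{b,e_0}$ into $\g$, so $\psi_\kk(x)=\psi(x)$. In addition,
\[\psi_\kk(b)=\Tr\ad e_0-\Tr(J\ad b)=(\Tr D+2)+2.\]
By Lemma~\ref{lemma:koszul},
\[\rho_\kk(e_0,b)=-(\Tr D+4),\qquad \rho_\kk(x,y)=\rho(x,y)+\frac{\Tr D+4}{2\nu}\,\omega_D(x,y),\]
and $\rho_\kk(b,x)=\rho_\kk(e_0,x)=0$. So $\rho_\kk=\kappa\omega_\kk$ holds exactly when $\kappa\nu=\Tr D+4$ and $\omega_D=2\sigma$.
\end{proof}

By Lemma~\ref{lemma:trace}, every soliton derivation satisfies the hypothesis of Proposition~\ref{prop:extension}, and $\nu=(\Tr D+4)/\kappa$ is positive. We denote the resulting $\kappa$-Einstein Lie algebra by $E(\g,D)$. It is solvable if and only if $\g$ is.

\begin{proposition}\label{prop:geometry}
Let $\g$ be a real soliton and $\kk=E(\g,D)$. Then $K$ can be identified with $G\times\R^2$ in such a way that the following hold.
\begin{enumerate}
\item Let $\g'$ be another real soliton with constant $\kappa$, and $\kk'=E(\g',D')$. Every local equivalence $F\colon\Omega\to G'$, with $\Omega\subset G$ open and simply connected, lifts to a local equivalence $\Omega\times\R^2\to K'$ of the form $(P,u,t)\mapsto(F(P),u+v(P),t)$.
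\item If $\sigma=-i\nu\partial\bar\partial f$ on such an $\Omega$, with $f$ real, then $\Omega\times\R^2$ is equivalent to
\begin{equation}\label{eqn:siegel}
\{(P,w)\in\Omega\times\C\mid \im w+f(P)>0\},\qquad \omega_K=\tfrac1\kappa\rho-\tfrac{i\nu}2\,\partial\bar\partial\log(\im w+f).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The group $\widehat G$ with Lie algebra $\g\oplus\Span b$ is a principal $\R$-bundle over $G$. Choose a trivialization, with fibre coordinate $u$. The left-invariant form $b^*$ becomes $\theta=du+\alpha$, where $\alpha$ is a form on $G$ with $d\alpha=\frac2\nu\sigma$.

Identify $\widehat G\times\R$ with $K$ by $(\widehat P,t)\mapsto\widehat P\exp(-te_0)$. If $\vartheta$ is the Maurer-Cartan form of $G$, that of $K$ is
\[(\exp tD)\vartheta+e^{2t}\theta\otimes b-dt\otimes e_0.\]
Therefore the $(1,0)$-forms of $K$ are generated by those of $G$ and $e^{2t}\theta-i\,dt$. By~\eqref{eqn:flow},
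\[\omega_K=\tfrac1\kappa\rho+e^{2t}\sigma+\nu e^{2t}dt\wedge\theta=\tfrac1\kappa\rho+\tfrac\nu2\,d(e^{2t}\theta).\]
A local equivalence $F$ preserves $\rho$, $\sigma$ and the scalar curvature, and hence $\nu$ by Lemma~\ref{lemma:trace}. To prove 1, it suffices to choose $v$ with $dv=\alpha-F^*\alpha'$.

In the situation of 2, we can change the trivialization so that $\alpha=i(\partial-\bar\partial)f$. Set $y=\frac12e^{-2t}$ and $w=u+i(y-f)$. Then $dw=\theta-ie^{-2t}dt-2i\partial f$ has type $(1,0)$, and $y=\im w+f$. It follows that $\theta=i(\partial-\bar\partial)y$, so $d(e^{2t}\theta)=-i\partial\bar\partial\log y$.
\end{proof}

In particular, the equivalence class of $E(\g,D)$ does not depend on $D$, and we often write $E(\g)$.

\begin{example}\label{ex:flat}
Let $\C^{p,q}$ be the abelian pseudo-K\"ahler Lie algebra of signature $(2p,2q)$, which is a soliton with $D=\id$. In~\eqref{eqn:siegel} we can take for $f$ a Hermitian form of signature $(p,q)$. The Hermitian form $\im(w\bar z_0)+f(z)$ has signature $(p+1,q+1)$, and we denote by $\PP^{p,q+1}$ the space of its positive lines. With the Fubini-Study metric, this is a symmetric space with holonomy algebra $\lie u(p,q+1)$, and $\mathrm U(p+1,q+1)$ acts transitively on its unitary frames.

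By~\eqref{eqn:siegel}, the group of $E(\C^{p,q})$ is the dense open set $\{z_0\neq0\}$ in $\PP^{p,q+1}$. These Lie algebras appear in \cite{Rossi,CRS2}. The associated Sasaki-Einstein metrics are locally those of the unit pseudospheres, so they have constant curvature.
\end{example}

\begin{example}\label{ex:aff}
The extension of the zero Lie algebra is $\aff(\R)$, with a negative definite metric. If $\g$ is $\kappa$-Einstein and $\g'$ is a soliton, then $E(\g\times\g',0\oplus D')=\g\times E(\g',D')$. In particular, $E(\g)=\g\times\aff(\R)$.

The complexification of $\aff(\R)\times\aff(\R)$ has a second real form, $\aff(\C)$, given by the conjugation that swaps the factors. It is $\kappa$-Einstein of signature $(2,2)$ and has no one-dimensional ideal. Like $\aff(\R)\times\aff(\R)$, it is locally symmetric with two-dimensional holonomy algebra; its local model is $\mathrm{SL}(2,\C)/\C^*$.
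\end{example}

\section{Solvable Sasaki-Einstein Lie algebras}
In this section we show that the construction above is exhaustive. The essential point is the following lemma.

\begin{lemma}\label{lemma:nonnull}
Let $\kk$ be a real or complex $\kappa$-Einstein Lie algebra, and let $b\neq0$ span an ideal. Then $g(b,b)\neq0$ and $[Jb,b]\neq0$.
\end{lemma}
\begin{proof}
Write $[x,b]=\lambda(x)b$, so that $\lambda$ vanishes on $b$ and on $[\kk,\kk]$. By~\eqref{eqn:exact},
\[\omega(x,b)=c\lambda(x),\qquad c=-\frac{\psi(b)}{2\kappa}.\]
Since $\omega$ is nondegenerate, $\psi(b)\neq0$. Set $e_0=Jb$, $A=\ad e_0$ and $h=\lambda(e_0)$. Then $g(b,b)=\omega(e_0,b)=ch$, so we must prove that $h\neq0$.

The equation $N_J(b,x)=0$ reads
\begin{equation}\label{eqn:AJ}
JAx-AJx=\lambda(x)b+\lambda(Jx)e_0.
\end{equation}
Applying $\lambda$, we find
\begin{equation}\label{eqn:lambdaJ}
\lambda(JAx)=h\lambda(Jx).
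\end{equation}
As $\omega$ is closed and $\omega(e_0,x)=\omega(Jx,b)$, we have
\begin{equation}\label{eqn:omegaA}
\omega_A(x,y)=\omega(e_0,[x,y])=c\lambda(J[x,y]).
\end{equation}
Since $A$ is a derivation, \eqref{eqn:lambdaJ} and~\eqref{eqn:omegaA} imply
\begin{equation}\label{eqn:quadratic}
(\omega_A)_A=h\,\omega_A.
\end{equation}

Suppose that $h=0$. Then $(\exp tA)^*\omega=\omega+t\omega_A$. Taking top exterior powers shows that $e^{t\Tr A}$ is a polynomial in $t$, so $\Tr A=0$. On the other hand, $J\ad b=-\lambda\otimes e_0$ has trace $-h$. Therefore $\psi(b)=\Tr A+h=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\kk$ be a real or complex $\kappa$-Einstein Lie algebra, let $b\neq0$ span an ideal, and let $\lie z(b)$ be the centralizer of $b$. Then $\g=\lie z(b)/\Span b$ is a soliton, and $\kk\cong E(\g,D)$ for some soliton derivation $D$.
\end{proposition}
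\begin{proof}
We keep the notation of the previous proof. By Lemma~\ref{lemma:nonnull}, we can rescale $b$ so that $h=2$, and $\nu=-g(b,b)$ is nonzero. Thus
\[\kk=V\oplus\Span{b,e_0},\qquad V=\Span{b,e_0}^\perp=\ker\lambda\cap\ker(\lambda\circ J).\]
The centralizer $\lie z(b)=\ker\lambda=V\oplus\Span b$ is an ideal, so we can identify $V$ with $\g$. The restrictions of $J$ and $\omega$ make $\g$ pseudo-K\"ahler, as one sees by restricting $N_J=0$ and $d\omega=0$ to $V$.

By~\eqref{eqn:lambdaJ}, $A$ preserves $V$. Its restriction $D$ is a derivation of $\g$, which commutes with $J$ by~\eqref{eqn:AJ}. By~\eqref{eqn:omegaA}, the $b$-component of $[x,y]$ is $-\omega_D(x,y)/\nu$ for $x,y\in V$. By~\eqref{eqn:quadratic}, $(\omega_D)_D=2\omega_D$. Hence $\kk$ has the form~\eqref{eqn:extension}, and Proposition~\ref{prop:extension} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tg$ be a solvable Sasaki-Einstein Lie algebra of dimension $2n+3$, and let $\kappa=2n+4$. Then $\tg=\kk\rtimes\Span\xi$ is equivalent to $S(\kk)$, where $\kk$ is $\kappa$-Einstein, and the following hold.
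\begin{enumerate}
\item The Lie algebra $\kk$ is a real form of $E(\g,D)$, for a complex solvable soliton $\g$ of dimension $2n$.
\item If $\kk$ has a one-dimensional ideal, then $\kk\cong E(\g,D)$ for a real solvable soliton $\g$. This is the case whenever $\tg$ is completely solvable, or has a nilpotent ideal of codimension one, or has dimension $7$.
\end{enumerate}
Conversely, let $\g$ be a solvable soliton of dimension $2n$ with constant $\kappa$. If $\g$ is complex, $S(\kk)$ is a solvable Sasaki-Einstein Lie algebra for every real form $\kk$ of $E(\g,D)$. If $\g$ is real, $S(E(\g,D))$ is a solvable Sasaki-Einstein Lie algebra, and its (local) equivalence class depends only on the (local) equivalence class of the pseudo-K\"ahler Lie algebra $\g$.
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{prop:SK}, and the converse follows from Propositions~\ref{prop:SK}, \ref{prop:extension} and~\ref{prop:geometry}. By Lie's theorem, $\kk^\C$ has a one-dimensional ideal $\Span b$. Thus Proposition~\ref{prop:reduction} gives 1 and the first claim in 2. It remains to find a real one-dimensional ideal in the three cases listed. For $\tg$ completely solvable this is clear.

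Suppose $\tg$ has a nilpotent ideal of codimension one. Its intersection $\lie n$ with $\kk$ is a nilpotent ideal of codimension at most one in $\kk$. Let $\lie r$ be a minimal ideal of $\kk$. By nilpotency, the ideal $[\lie n,\lie r]$ is properly contained in $\lie r$, so it is zero. Then $\omega(\lie n,\lie r)=0$ by~\eqref{eqn:exact}. It follows that $\lie r$ is one-dimensional, with centralizer $\lie n$.

Finally, suppose $\dim\kk=6$. We may assume that $b$ and $\bar b$ are independent. They span the complexification of a two-dimensional abelian ideal $\lie r$. Its centralizer $\lie c$ is the kernel of $\lambda\colon\kk\to\C$, so it is an ideal of dimension at least $4$. As $\omega(\lie c,\lie r)=0$, the dimension is exactly $4$. Since $\lie r$ is central of codimension two in $\lie c$, we have $\dim[\lie c,\lie c]\leq1$. Moreover $\lie c$ is too large to be $\omega$-isotropic, so it is not abelian. Hence $[\lie c,\lie c]$ is a one-dimensional ideal of $\kk$.
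\end{proof}

\begin{corollary}\label{cor:rankone}
A Sasaki-Einstein Lie algebra with a nilpotent ideal of codimension one is equivalent to a $\lie z$-standard one, namely $S(E(\g,D))$ with $\g$ nilpotent. If $\xi$ is central, it is itself $\lie z$-standard.
\end{corollary}
\begin{proof}
The Lie algebra is solvable, and the proof of Theorem~\ref{thm:main} gives $\kk=E(\g,D)$ with $\lie n=\g\oplus\Span b$ nilpotent. In $S(\kk)$, the nilpotent ideal $\lie n\oplus\Span\xi$ is the orthogonal complement of $e_0$. The vector $\phi(e_0)=-b$ is central in it, because $\omega(b,\lie n)=0$. The last claim follows from Proposition~\ref{prop:SK}.
\end{proof}

\begin{remark}\label{rem:nilpotent}
Nilpotent pseudo-K\"ahler Lie algebras are Ricci-flat (\cite[Lemma~6.3]{FPS}). For them, \eqref{eqn:soliton} becomes $D^s=\id$, $[D,J]=0$, and $\kappa=2n+4$ gives $\nu=1$. Thus \cite[Theorem~4.1]{CRS2} is the nilpotent case of Theorem~\ref{thm:main}.
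\end{remark}

\section{Classification in low dimensions}
In this section we apply Theorem~\ref{thm:main} in dimensions up to $9$. Solitons are now real, and we study them by means of a grading.

\begin{lemma}\label{lemma:grading}
Every soliton $\g$ has a soliton derivation $D$ which is diagonalizable over $\R$. Its eigenspaces $\g_\mu$ are $J$-invariant and satisfy $[\g_\mu,\g_{\mu'}]\subset\g_{\mu+\mu'}$, and
\[\rho(\g_\mu,\g_{\mu'})=0\text{ unless }\mu+\mu'=0,\qquad \sigma(\g_\mu,\g_{\mu'})=0\text{ unless }\mu+\mu'=2.\]
If all the eigenvalues are positive, then $G$ is geodesically complete, and $\nabla$, $R$, $\nabla R$ respect the grading as multilinear maps with values in $\g$.
\end{lemma}
\begin{proof}
Start with any soliton derivation, and let $\g_\mu^\C$ be the sum of its generalized eigenspaces with eigenvalue of real part $\mu$. This is a $J$-invariant grading, and the conditions on $\rho$ and $\sigma$ follow from~\eqref{eqn:flow}. They imply that the derivation $D$ acting as $\mu$ on $\g_\mu$ satisfies $\omega_D=2\sigma$.

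If all the eigenvalues are positive, then $\rho=0$. So the automorphisms $\exp tD$ rescale the metric, and they preserve $\nabla$, $R$ and $\nabla R$. In the geodesic equation $\dot x=-\nabla_xx$ on $\g$, the derivative of each component of $x$ involves only components of lower degree. The solutions are therefore polynomial in time, and $G$ is complete.
\end{proof}

We refer to the eigenvalues of $D$ on the complex vector space $(\g,J)$ as \emph{weights}. By Lemma~\ref{lemma:trace}, their sum lies in $\{0,\dots,n\}$. If they all equal $\mu$, nondegeneracy of $\omega$ forces $\mu\in\{0,1\}$. Then $\g$ is $\kappa$-Einstein if $\mu=0$, and abelian if $\mu=1$.

The Lie algebras in the next two statements all appear in the classification of \cite{Ovando}. We derive them directly, since we need to recognize the solitons and the equivalences between them.

\begin{lemma}\label{lemma:four}
The only $\kappa$-Einstein Lie algebra of dimension $2$ is $\aff(\R)$. A solvable one of dimension $4$ is equivalent to $\aff(\R)\times\aff(\R)$, $E(\C^{1,0})$, $E(\C^{0,1})$ or $\aff(\C)$.
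\end{lemma}
\begin{proof}
The first claim follows from Proposition~\ref{prop:reduction}. A soliton of dimension $2$ has a single weight, so it is $\aff(\R)$, $\C^{1,0}$ or $\C^{0,1}$. This settles the four-dimensional Lie algebras with a one-dimensional ideal.

If $\kk$ has no such ideal, take an ideal $\Span b$ of $\kk^\C$, with $[x,b]=\lambda(x)b$. By Lemma~\ref{lemma:nonnull} we can assume $\lambda(e_0)=2$, where $e_0=Jb$. The vectors $b,\bar b$ span the complexification of a real abelian plane. This plane is not $J$-invariant, since $[e_0,b]\neq0$. So $b,\bar b,e_0,\bar e_0$ is a basis.

Let $m=\lambda(\bar e_0)$. From $N_J(b,\bar b)=0$ we get $[e_0,\bar e_0]=\bar m\bar e_0-me_0$. Applying $\lambda$ gives $|m|^2=2m$, so $m\in\{0,2\}$. If $m=2$, the subalgebra $\Span{b,\bar b,e_0-\bar e_0}$ is abelian, hence $\omega$-isotropic, which is impossible. So $m=0$, and the bracket and $J$ are those of $\aff(\C)$.
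\end{proof}

\begin{proposition}\label{prop:solitons}
A soliton of dimension $4$ is $\kappa$-Einstein, or equivalent to some $\C^{p,q}$ or $\aff(\R)\times\C^{p,q}$, or isomorphic to one of the following solvable solitons.
\begin{enumerate}
\item The Lie algebras $\lie j_\pm$, with $Je_1=e_2$, $Je_3=e_4$, $D=\diag(1,1,0,0)$ and
\begin{gather*}
[e_4,e_1]=e_1,\quad [e_4,e_2]=-e_2,\quad [e_4,e_3]=2e_3,\quad [e_3,e_2]=-2e_1,\\
g=\pm(e^1\otimes e^1+e^2\otimes e^2)-\tfrac6\kappa(e^3\otimes e^3+e^4\otimes e^4).
\end{gather*}
\item The Lie algebras $\lie f_0,\lie f_1,\lie f_2,\lie f_3$, with $(1,0)$-vectors $Z,U$ of weights $0,2$ such that $\sigma(Z,\bar U)=1$, $\omega=\sigma+\frac1{2\kappa}d\psi$ and
\begin{equation}\label{eqn:f}
[Z,\bar Z]=cZ-\bar c\bar Z,\qquad [Z,U]=rU,\qquad [\bar Z,U]=sU+a\bar U.
\end{equation}
Here $r=c+a$, and $(c,s,a)$ equals $(0,1,0)$, $(1,1,0)$, $(1,1,1)$, $(1,-1,-1)$ respectively.
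\end{enumerate}
A nilpotent soliton of dimension $4$ is equivalent to some $\C^{p,q}$.
\end{proposition}
\begin{proof}
We may assume that $\g$ is not abelian and has two distinct weights $\mu<\mu'$. Then one of $2\mu$, $\mu+\mu'$, $2\mu'$ is a weight. This excludes $\mu+\mu'=0$. If $\mu+\mu'=2$, it forces $\mu\in\{0,\frac23\}$. If $\mu+\mu'=1$, the two eigenspaces are orthogonal, hence nondegenerate, so $\mu,\mu'\in\{0,1\}$. Three cases remain.

\textbf{1.} The weights are $\frac23,\frac43$. By Lemma~\ref{lemma:grading}, $G$ is complete and $R$ takes values in degree at least $2$, so $R=0$. Hence $\g$ is equivalent to $\C^{1,1}$.

\textbf{2.} The weights are $0,1$. On $\g_0$ we have $\rho=\kappa\omega\neq0$, so $\g_0$ is not abelian. Choose a basis $e_3,e_4=Je_3$ of $\g_0$ with $[e_4,e_3]=2e_3$. Let $A$ and $B$ be the restrictions of $\ad e_4$ and $\ad e_3$ to the abelian ideal $\g_1$. They are traceless because $d\omega=0$. Moreover, $[A,B]=2B$, and $A-JB$ commutes with $J$.

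If $B=0$, then $A$ is a multiple of $J$. So $\g_0$ acts unitarily on $\g_1$, and $G$ is a pseudo-K\"ahler product. Thus $\g$ is equivalent to $\aff(\R)\times\C^{p,q}$, with $p+q=1$.

If $B\neq0$, it is nilpotent. Let $e_1$ be a unit vector in its kernel and $e_2=Je_1$, so that $Be_2=\beta e_1$ with $\beta\neq0$. The conditions $[A,B]=2B$ and $\Tr A=0$ give $Ae_1=e_1$. Then $A-JB$ fixes $e_1$ and commutes with $J$, so it is the identity. Hence $Ae_2=(1+\beta)e_2$, and $\beta=-2$. Finally $\psi(e_3)=6$, so $\kappa g(e_4,e_4)=\rho(e_4,e_3)=-6$. We obtain $\lie j_\pm$.

\textbf{3.} The weights are $0,2$. The form $\sigma$ pairs $\g_0$ with $\g_2$ nondegenerately, so we can choose $Z,U$ with $\sigma(Z,\bar U)=1$. By integrability, the brackets have the form~\eqref{eqn:f} for some complex numbers $c,r,s,a$. The equation $d\sigma=0$ and the Jacobi identity need only be imposed on $(Z,\bar Z,U)$, where they give
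\[r=\bar c+a,\qquad |a|^2=cr-\bar cs,\qquad a(\bar s-r+\bar c)=0.\]
Replacing $Z,U$ with $\zeta Z,U/\bar\zeta$ multiplies $c$ and $s$ by $\bar\zeta$. If $c=0$, then $a=r=0$ and we can assume $s=1$. Otherwise we can assume $c=1$, and the equations become $|a|^2=1+a-s$, $a(\bar s-a)=0$. The solutions are $(s,a)=(1,0),(1,1),(-1,-1)$.

Conversely, the brackets found in cases 2 and 3 define solvable Lie algebras with $J$ integrable and $\sigma$ closed. The form $d\psi$ is supported on $\g_0$, because $\psi\circ D=0$. So $\omega=\sigma+\frac1{2\kappa}d\psi$ is a pseudo-K\"ahler form with $\omega_D=2\sigma$. For the last claim, note that the Lie algebras of cases 2 and 3 are not nilpotent, and neither are $\kappa$-Einstein Lie algebras.
\end{proof}

\begin{lemma}\label{lemma:f}
The group of $\lie f_0$ is the universal cover of the complement of a complex affine line in $\C^{1,1}$. The groups of $\lie f_1$ and $\lie f_2$ are both equivalent to the same open half-space in $\C^{1,1}$. The Lie algebra $E(\lie f_3,D)$ is also the extension of a soliton not isomorphic to $\lie f_3$.
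\end{lemma}
\begin{proof}
From~\eqref{eqn:f} we get $\psi(\bar Z)=-2i(s-c)$, so $\rho(Z,\bar Z)=-2ic(s-c)$. Thus $\omega=\sigma$ on $\lie f_0,\lie f_1,\lie f_2$. The Levi-Civita connection is determined by $\nabla\omega=0$ and the formula $\nabla_{\bar X}Y=[\bar X,Y]^{1,0}$, valid for $X,Y$ of type $(1,0)$. Up to conjugation, its nonzero components are
\[\nabla_ZZ=-sZ,\quad \nabla_{\bar Z}Z=-cZ,\quad \nabla_ZU=cU,\quad \nabla_{\bar Z}U=sU,\quad \nabla_UZ=\nabla_{\bar U}Z=-aU.\]
The components of the curvature are multiples of $c(s-c)$ and $a(a-c)$, so $R=0$ in all three cases.

Hence the affine maps $v\mapsto x+\nabla_xv$ define a representation of $\g$. It integrates to an action of $G$ on the vector space $\g=\C^{1,1}$ by holomorphic isometries. The orbit map of the origin is a local equivalence and a covering of the orbit. This orbit is the component of the origin in the set of those $v$ for which $x\mapsto x+\nabla_xv$ is invertible. Writing $v^{1,0}=zZ+z'U$ and $x^{1,0}=\zeta Z+\zeta'U$, this map is block triangular, with diagonal blocks
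\[\zeta\mapsto\zeta-(s\zeta+c\bar\zeta)z,\qquad \zeta'\mapsto\zeta'-a(\zeta'+\bar\zeta')z.\]
Its determinant is $(|1-sz|^2-|cz|^2)(1-2a\re z)$. So the orbit is $\{z\neq1\}$ for $\lie f_0$, and $\{\re z<\frac12\}$ for $\lie f_1$ and $\lie f_2$.

In $\lie f_3$, set $y=i(Z-\bar Z)$, $u_1=U+\bar U$ and $u_2=i(U-\bar U)$. Then
\[[y,u_2]=-2u_1,\qquad [y,u_1]=[u_1,u_2]=0,\qquad \sigma(y,u_1)=\sigma(u_1,u_2)=0.\]
These vectors span the nilradical, which is a Heisenberg algebra. So $\lie f_3$ has no abelian ideal of dimension three. In $E(\lie f_3,D)$, consider the ideal $\lie n=\Span{y,u_1,u_2,b}$. Its derived algebra $\lie n'$ is a one-dimensional ideal of $E(\lie f_3,D)$, central in $\lie n$. Applying Proposition~\ref{prop:reduction} to $\lie n'$, we obtain a soliton that contains the three-dimensional abelian ideal $\lie n/\lie n'$.
\end{proof}

\begin{theorem}\label{thm:seven}
Every solvable Sasaki-Einstein Lie algebra of dimension $2m+1\in\{3,5,7\}$ is equivalent to $S(\kk)$ for exactly one $\kk$ in Table~\ref{table}, where $\kappa=2m+2$. In particular, it is transversally locally symmetric. The only locally equivalent entries of the table are the last three.
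\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{clclc}
\toprule
$\dim S(\kk)$ & $\kk$ & signature of $S(\kk)$ & local model of $K$ & $\dim\lie{hol}(K)$\\
\midrule
3 & $\aff(\R)$ & $(1,2)$ & $\PP^{0,1}$ & 1\\
\midrule
5 & $\aff(\R)^2$ & $(1,4)$ & $(\PP^{0,1})^2$ & 2\\
 & $\aff(\C)$ & $(3,2)$ & $\mathrm{SL}(2,\C)/\C^*$ & 2\\
 & $E(\C^{0,1})$ & $(1,4)$ & $\PP^{0,2}$ & 4\\
 & $E(\C^{1,0})$ & $(3,2)$ & $\PP^{1,1}$ & 4\\
\midrule
7 & $\aff(\R)^3$ & $(1,6)$ & $(\PP^{0,1})^3$ & 3\\
 & $\aff(\R)\times\aff(\C)$ & $(3,4)$ & $\PP^{0,1}\times\mathrm{SL}(2,\C)/\C^*$ & 3\\
 & $E(\lie j_-)$ & $(1,6)$ & $\mathrm{Sp}(4,\R)/\mathrm U(2)$ & 4\\
 & $E(\lie j_+)$ & $(3,4)$ & $\mathrm{Sp}(4,\R)/\mathrm U(1,1)$ & 4\\
 & $\aff(\R)\times E(\C^{0,1})$ & $(1,6)$ & $\PP^{0,1}\times\PP^{0,2}$ & 5\\
 & $\aff(\R)\times E(\C^{1,0})$ & $(3,4)$ & $\PP^{0,1}\times\PP^{1,1}$ & 5\\
 & $E(\C^{0,2})$ & $(1,6)$ & $\PP^{0,3}$ & 9\\
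 & $E(\C^{2,0})$ & $(5,2)$ & $\PP^{2,1}$ & 9\\
 & $E(\C^{1,1})$ & $(3,4)$ & $\PP^{1,2}$ & 9\\
 & $E(\lie f_0)$ & $(3,4)$ & $\PP^{1,2}$ & 9\\
 & $E(\lie f_1)$ & $(3,4)$ & $\PP^{1,2}$ & 9\\
\bottomrule
\end{tabular}
\caption{\label{table}Solvable Sasaki-Einstein Lie algebras of dimension $\leq7$, up to equivalence.}
\end{table}

\begin{proof}
By Proposition~\ref{prop:SK}, we must classify the solvable $\kappa$-Einstein Lie algebras $\kk$. In dimensions $2$ and $4$, the list is complete by Lemma~\ref{lemma:four}. In dimension $6$, Theorem~\ref{thm:main} gives $\kk=E(\g)$, with $\g$ as in Proposition~\ref{prop:solitons}. Lemma~\ref{lemma:f} and Proposition~\ref{prop:geometry} allow us to discard $\lie f_2$ and $\lie f_3$. If $\g$ is $\kappa$-Einstein or equivalent to $\aff(\R)\times\C^{p,q}$, then Example~\ref{ex:aff} and Lemma~\ref{lemma:four} yield the four products in the table. So the list is complete.

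The local models follow from Examples~\ref{ex:flat} and~\ref{ex:aff}, Lemma~\ref{lemma:f} and Proposition~\ref{prop:geometry}, except for $E(\lie j_\pm)$. To identify these two, consider the pseudo-Hermitian symmetric spaces $\mathrm{Sp}(4,\R)/\mathrm U(p,q)$, with $(p,q)=(2,0)$ or $(1,1)$. A multiple of the Killing form makes them $\kappa$-Einstein, with holonomy algebra $\lie u(p,q)$. The first is definite and the second is not.

Each of these spaces contains, as an open set, the complex symmetric $2\times2$ matrices $W$ with $\im W$ of signature $(p,q)$. The maps $W\mapsto TW\,{}^tT+C$, with $T$ real, invertible and upper triangular and $C$ real symmetric, form a six-dimensional solvable group of holomorphic isometries. The orbit of $i\diag(1,\pm1)$ is open. Pulling back by the orbit maps, we obtain two solvable $\kappa$-Einstein Lie algebras of dimension $6$ with four-dimensional holonomy. Every entry of this dimension other than $E(\lie j_\pm)$ has holonomy of dimension $3$, $5$ or $9$. So the definite one is equivalent to $E(\lie j_-)$, and the other to $E(\lie j_+)$.

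Signature and holonomy distinguish all the entries locally, except for the last three. Each of these has a local equivalence $K\to\PP^{1,2}$, obtained by lifting the map $G\to\C^{1,1}$ as in Proposition~\ref{prop:geometry}. It is unique up to the action of $\mathrm U(2,2)$, since this group is transitive on unitary frames. By Example~\ref{ex:flat} and Lemma~\ref{lemma:f}, this map is injective with dense image for $E(\C^{1,1})$, not injective for $E(\lie f_0)$, and injective with nondense image for $E(\lie f_1)$. Hence no two of them are equivalent.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:rankone} and Proposition~\ref{prop:solitons}, the seven-dimensional classes that contain a $\lie z$-standard Lie algebra are the three with $\kk=E(\C^{p,q})$. In particular, the two continuous families in \cite[Theorem~4.4]{CRS2} lie in the single class of $S(E(\C^{1,1}))$. The entry $\aff(\C)$ shows that complex solitons cannot be avoided in Theorem~\ref{thm:main}, even up to local equivalence.
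\end{remark}

In dimension $9$ we need one more family of solitons.

\begin{example}\label{ex:nine}
Fix $\epsilon=\pm1$ and $c,s\in\R$. Let $\lie n^\epsilon_{c,s}$ have a basis of $(1,0)$-vectors $Z,V,U$ of weights $\frac12,1,\frac32$. Up to conjugation, its nonzero brackets and pairings are
\[[Z,\bar Z]=c(V-\bar V),\quad [Z,V]=i\epsilon cU,\quad [\bar Z,V]=sU,\qquad \omega(Z,\bar U)=1,\quad \omega(V,\bar V)=-i\epsilon.\]
The Jacobi identity holds for degree reasons, and $J$ is integrable. Up to conjugation, the only component of $d\omega$ allowed by the grading is the one on $(Z,\bar Z,V)$, where the cyclic sum is $-i\epsilon c+i\epsilon c=0$. So $\lie n^\epsilon_{c,s}$ is a nilpotent soliton, of signature $(4,2)$ if $\epsilon=1$ and $(2,4)$ if $\epsilon=-1$. As in Lemma~\ref{lemma:f}, we find
\begin{gather*}
\nabla_{\bar Z}Z=-cV,\qquad \nabla_{\bar Z}V=sU,\qquad \nabla_ZZ=-i\epsilon sV,\qquad \nabla_ZV=i\epsilon cU,\\
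\nabla_VZ=\nabla_{\bar V}Z=0.
\end{gather*}
Therefore $R(Z,\bar Z)Z=i\epsilon(s^2-c^2)U$.
\end{example}

\begin{theorem}\label{thm:nine}
A Sasaki-Einstein Lie algebra of dimension $9$ with a nilpotent ideal of codimension one is equivalent to $S(E(\g))$ for exactly one of the eight solitons
\[\C^{p,3-p}\quad(0\leq p\leq3),\qquad \lie n^{\pm1}_{1,0},\qquad \lie n^{\pm1}_{0,1}.\]
No two of these extensions are locally equivalent. The first four have constant curvature, and the last four are not transversally locally symmetric.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:rankone}, the Lie algebra is equivalent to $S(E(\g))$, with $\g$ a nilpotent soliton of dimension $6$. By Remark~\ref{rem:nilpotent}, $\omega=\sigma$ and $\nu=1$. So the weights are $\mu,1,2-\mu$ for some $\mu\leq1$. Suppose that $\g$ is not abelian. Then some weight is a sum of two weights, which forces $\mu\in\{0,\frac12,\frac23\}$.

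If $\mu=0$, the subalgebra $\g_0$ is abelian. For $x\in\g_0$, let $A$ and $B$ be the restrictions of $\ad Jx$ and $\ad x$ to either of the planes $\g_1$, $\g_2$. They are nilpotent and commute, so both kill some $v\neq0$ and take values in $\Span v$. Since $A-JB$ kills $v$ and commutes with $J$, we have $A=JB$, and thus $A=B=0$. So $\g_0$ is central, and $d\omega=0$ gives $\omega(\g_0,[\g,\g])=0$. As $[\g,\g]\subset\g_2$, we conclude that $\g$ is abelian, a contradiction.

If $\mu=\frac23$, then $G$ is flat and complete by Lemma~\ref{lemma:grading}, so $\g$ is equivalent to some $\C^{p,3-p}$.

If $\mu=\frac12$, the same lemma shows that $G$ is complete and $\nabla R=0$. It also shows that $R$ depends only on the components of its arguments in $\g_{1/2}$. Thus
\[g(R(x,Jx)Jx,x)=\ell\,|z(x)|^4,\qquad \ell\in\R,\]
where $z$ is a lightlike $(1,0)$-form with kernel $\g_1\oplus\g_{3/2}$. This quartic determines $R$, and the unitary group is transitive on nonzero lightlike $(1,0)$-forms. Between complete, simply connected, locally symmetric spaces, a linear isometry that preserves the curvature extends to an isometry (\cite[Chapter~8]{ONeill}). The extension is holomorphic if the linear isometry is complex linear, as $J$ is parallel. So $\g$ is determined up to equivalence by its signature and the sign of $\ell$.

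For $\ell=0$ we obtain $\C^{p,3-p}$. On $\lie n^\epsilon_{c,s}$, taking $z$ dual to $Z$, we have $\ell=4\epsilon(s^2-c^2)$. Hence the last four solitons in the statement realize the four remaining possibilities, and the list is complete.

It remains to compare the extensions. In K\"ahler normal coordinates on $G$, we can choose the potential in~\eqref{eqn:siegel} of the form $f=f_2+f_4+O(5)$. Here $f_2$ is a Hermitian form, and $f_4$ is a fixed multiple of the quartic $\ell|z|^4$. Near the point $(0,i)$,
\[\log(\im w+f)=\log(\im w+f_2)+f_4+O(5).\]
So at this point the metric of $K$ has the same $1$-jet as the Fubini-Study metric of Example~\ref{ex:flat}, and its curvature is $R_0+R_1$. The tensor $R_0$ is the Fubini-Study curvature, which is expressed in terms of $g$ and $J$ alone. The quartic of $R_1$ is a positive multiple of $\ell|z|^4$. Hence the sign of $\ell$ is a local invariant of $K$. Together with the signature, it distinguishes the eight cases.

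Finally, suppose that $\ell\neq0$ and $K$ is locally symmetric. Since $R_0$ is parallel, so is $R_1$, and so is its kernel, the complex hyperplane $\ker z$. This hyperplane is then preserved by every $R(x,y)$ and killed by every $R_1(x,y)$, so it is preserved by every $R_0(x,y)$. This is impossible, because the operators $R_0(x,y)$ span the whole unitary Lie algebra.
\end{proof}

\end{document}
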